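# Fibered positive knots satisfy the cabling conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a fibered knot of genus $g\ge1$ with a positive diagram. Seifert's algorithm presents its fiber as an iterated Murasugi sum of fibers of $(2,k)$ torus links. We follow a family of arcs through the monodromies of these summands, and show that the fractional Dehn twist coefficient of $K$ is at most $1/2g$, with strict inequality if $K$ is hyperbolic. As a result, when $K$ is hyperbolic, every surgery of slope at most $2g-1$ is covered by $\mathbb R^3$. This proves the cabling conjecture for all fibered positive knots, and in particular for all closed positive braids. Earlier work had left open the slope $2g-1$.

## 1. Introduction; statement of results

For an oriented knot diagram $D$, let $S(D)$ be the surface given by Seifert's algorithm. Let $c(D)$ be the number of crossings, $s(D)$ the number of Seifert circles, and $t(D)$ the number of Seifert circles that have adjacent crossings on both sides. Call $D$ *reduced* if it has no nugatory crossing, and *positive* if all its crossings are positive. Call it *homogeneous* if, in each block of its Seifert graph, all crossings have the same sign. A knot is positive (or homogeneous) if it has such a diagram, which may be taken to be reduced.

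If $K$ is fibered, let $\omega(K)$ be the fractional Dehn twist coefficient of its monodromy. Signs are chosen so that the positive $(p,q)$ torus knot has $\omega=1/pq$.

**Theorem.** *If $D$ is a reduced positive diagram of a fibered knot $K$ of genus $g\ge 1$, then*
$$0\le \omega(K)\le \frac{2}{4g+t(D)}. \tag{$*$}$$

Write $S^3_r(K)$ for the result of surgery on $K$ with slope $r\in\mathbb Q$. The *cabling conjecture* of González-Acuña and Short [11] says that if $K$ is non-trivial and $S^3_r(K)$ is reducible, then $K$ is a $(p,q)$ cable and $r=pq$. Torus knots count as cables.

**Corollary 1.** *Let $K$ and $D$ be as in the Theorem, with $K$ hyperbolic. Then $t(D)\ge1$. For every $r<2g-1+t(D)/2$, and so for every $r\le 2g-1$, the manifold $S^3_r(K)$ contains an essential lamination and has universal cover $\mathbb R^3$.*

**Corollary 2.** (A) *The cabling conjecture holds for fibered positive knots.* (B) *More generally, it holds for fibered homogeneous knots.*

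Part (A) is the main application. It covers closed positive braids, hence all Lorenz knots. Part (B) covers closed homogeneous braids; it follows quickly from (A) and a theorem of Roberts.

**Corollary 3.** *Let the knot $K$ be the closure of a positive braid word of length $c$ on $n\ge2$ strings, in which every generator occurs at least twice. Then $\omega(K)\le 2/(2c-n)$. If $K$ is hyperbolic and $S^3_r(K)$ has finite fundamental group, then $r\ge c-n/2-1$.*

**Remarks.** (1) The starting point is Rudolph's proof that positive links are strongly quasipositive [24]. He takes $S(D)$ apart along its Seifert circles, as a Murasugi sum, until he reaches fibers of $(2,k)$ torus links. He then carries a property of those fibers back through the sum. For related decompositions see [2] and [26].

Here the property carried through the sum is quantitative: the monodromy of a $(2,k)$ torus link turns the boundary of its fiber past just one band. Feller, Lewark and Orbegozo Rodriguez [4], [5] used the *direction* in which such summands move arcs to study primeness. We bound the *distance* that arcs move.

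(2) The cabling conjecture is known for torus knots [22], satellite knots [25], alternating knots [20] and strongly invertible knots [3], among other classes. Matignon and Sayari [19] proved that a reducing slope of a knot that is not a cable satisfies $|r|\le 2g-1$.

The closest earlier result is due to Lidman and Sivek [18]. They showed that the only possible reducing slope of a non-cabled positive knot is $2g-1$, and they proved the conjecture for positive knots of genus at most $2$. Hom, Lidman and Zufelt [12] reached the same slope for L-space knots.

Krishna constructed taut foliations in surgeries on positive $3$-braid knots for $r<2g-1$ [16], and on prime positive braid knots of genus at least $2$ for $r<g+1$ [17]. Co-orientable taut foliations cannot deal with the slope $2g-1$ in general, because many positive braid knots give L-spaces at that slope. The proof below treats all slopes $r\le 2g-1$ together, and does not use [18].

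(3) Every fibered knot in $S^3$ has $|\omega|\le1/2$; see [9] and [15]. The bound $(*)$ is asymptotically sharp. For the $(n,n+1)$ torus knot $\omega=1/(n^2+n)$, while Corollary 3 gives the bound $2/(2n^2-n-2)$.

Positivity cannot be weakened to strong quasipositivity. The $(2,1)$ cable of a fibered strongly quasipositive knot is again fibered and strongly quasipositive, and it has $\omega=1/2$ whatever its genus (cf. [15]).

**Question.** Is $\omega(K)<1/2g$ for every hyperbolic knot with a positive L-space surgery? If so, the argument of Section 3 would give the cabling conjecture for L-space knots.

(4) Fiberedness is used in an essential way, to obtain a lamination from the monodromy. For non-fibered positive knots we do not improve on [18].

**Question.** Can the estimate behind $(*)$ be adapted to exclude the slope $2g-1$ for those knots too?

## 2. Proof that fibered positive knots twist slowly

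We first describe the fiber and its monodromy. For use in Corollary 2(B), let $D$ for now be any reduced homogeneous diagram, drawn on $S^2$, of a fibered knot $K$ of genus $g\ge1$. Put $S=S(D)$, $c=c(D)$, $s=s(D)$ and $t=t(D)$.

### Columns

The surface $S$ has one disk for each Seifert circle and one band for each crossing. It has minimal genus [2], so it is the fiber, and
$$2g-1=c-s.$$
It is a Murasugi sum of the surfaces belonging to the blocks of the Seifert graph. By [7], each of these is a fiber surface. This forces each block to have exactly two vertices ([2], [6]).

Thus the bands fall into $s-1$ *columns*. A column consists of all the bands that join a given pair of Seifert circles, and the columns are the edges of a tree whose vertices are the circles. As $D$ is reduced, each column has at least two bands.

Color the regions of the complement of the Seifert circles alternately $0$ and $1$. Give each column the color of the region containing it. Two columns at a circle $o$ then have the same color exactly when they lie on the same side of $o$. Planarity gives the following facts.

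- **(C1)** The bands of a column occur in the same cyclic order on its two oriented circles.
- **(C2)** If $B\ne B'$ are columns of the same color at $o$, then all the bands of $B'$ meet $o$ in a single interval between cyclically consecutive bands of $B$.

A *gap* is an arc of the boundary of a disk between two consecutive bands. There are $2c$ gaps, and $K=\partial S$ traverses each of them once. When $K$ arrives at a band, it runs along that band to the other disk and continues along the gap that follows the band.

### The monodromy

Let $B=\{e_1,\dots,e_k\}$ be a positive column, listed in cyclic order. Let $S_B\subset S$ be the union of its bands and its two disks. This is the fiber of the $(2,k)$ torus link, that is, the Milnor fiber $u^2+v^k=1$.

The map $(u,v)\mapsto(-u,e^{2\pi i/k}v)$ gives a symmetry $\rho$ of $S_B$ that exchanges the two disks and takes $e_j$ to $e_{j+1}$. The monodromy $h_B$ is obtained from $\rho$ by sliding the boundary back past one band (cf. [21]). Thus, for a path $\alpha$ in $S_B$ between boundary points $x$ and $y$,
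$$h_B(\alpha)\simeq\delta_x\cdot\rho(\alpha)\cdot\delta_y^{-1}\quad\text{rel endpoints}. \tag{1}$$
Here $\delta_x$ runs forward along $\partial S_B$ from $x$ to $\rho(x)$, passing along exactly one band. The map $h_B$ is a product of right-handed Dehn twists. For a negative column, the monodromy is the inverse of the map just described.

Extend each $h_B$ to $S$ by the identity. By (C2), columns of the same color have monodromies with disjoint supports after isotopy, so these commute. For a region $R$, let $h_R$ be the product of the $h_B$ for the columns $B$ in $R$. The monodromy of a Murasugi sum is the composite of the monodromies of the summands [7]. So the monodromy $\varphi$ of $K$ is the product of all the $h_R$, in some order.

The regions form a tree under adjacency, and $h_R$ commutes with $h_{R'}$ unless $R$ and $R'$ are adjacent. In this situation the products in all orders are conjugate ([1], Chapter V, §6, Lemma 1). Hence
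$$\varphi\ \text{ is conjugate to }\ h_1h_0, \tag{2}$$
where $h_\varepsilon$ is the product of the $h_B$ over all columns of color $\varepsilon$.

### The universal cover

The universal cover $\widetilde S$ is a tree of disks and bands. Fix a component $\ell$ of $\partial\widetilde S$. Let $T$ be the covering transformation that moves $\ell$ forward by one period. Put
$$Z=\partial\widetilde S\setminus\ell .$$
Compactify $\widetilde S$ to a closed disk. Then $Z$ lies in the boundary arc complementary to the closure of $\ell$. Order $Z$ along this arc, from the backward end of $\ell$ to its forward end.

A homeomorphism $f$ of $S$ that fixes $\partial S$ has a unique lift fixing $\ell$ pointwise, which we also call $f$. It acts on $Z$ preserving order and commuting with $T$. The action depends only on the isotopy class of $f$ rel boundary.

The fractional Dehn twist coefficient $\omega(f)$ is the translation number of this action, measured in units of $T$ ([13], [14]). In particular it is invariant under conjugation, and for any $z\in Z$ and integers $p$ and $n\ge1$,
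$$f^n(z)\le T^p(z)\ \Rightarrow\ \omega(f)\le p/n,\qquad f^n(z)\ge T^p(z)\ \Rightarrow\ \omega(f)\ge p/n. \tag{3}$$
A product $f$ of right-handed Dehn twists is right-veering, meaning that $f(z)\ge z$ for all $z$ [13].

Let $\gamma_i$, $i\in\mathbb Z$, be the successive lifted gaps along $\ell$. Let $\Delta_i$ be the lifted disk containing $\gamma_i$. Let $x_i$ be the lifted band along which $\ell$ passes from $\Delta_{i-1}$ to $\Delta_i$. Every disk meets at least two bands, so the $\Delta_i$ form a path without backtracking in the tree and are all distinct.

Let $p_i\in Z$ be the midpoint of the side of $x_i$ that is not on $\ell$. Then $p_i<p_{i+1}$. The order between these two points is as follows.

- **(O)** Go around $\partial\Delta_i$ in its positive direction, starting from $\gamma_i$. One meets $x_{i+1}$ first and $x_i$ last. Consider the gaps of $\Delta_i$ met in between, and the parts of $\partial\widetilde S$ lying beyond the bands met in between. All of these lie between $p_i$ and $p_{i+1}$, and *the earlier one of them is met, the greater it is in $Z$.*

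We use the same words and letters for bands, gaps and their lifts when the disk is specified. There are three ways to see that a point of $Z$ is fixed.

- **(F1)** If $x_i\notin B$, then $h_B(p_i)=p_i$. Indeed, the cocore of $x_i$ joins $\ell$ to $p_i$, and its projection misses $S_B$.

- **(F2)** Let $z$ lie in a gap $\gamma\ne\gamma_i$ of $\Delta_i$. Suppose that $B$ has no band at $\Delta_i$, or that the chord of $\Delta_i$ from $\gamma_i$ to $z$ has all the bands of $B$ on one side. Then $h_B(z)=z$. Indeed, the projected chord either misses $S_B$ or is homotopic rel endpoints into $\partial S_B$.

- **(F3)** Let $z$ lie in a gap $\gamma\ne\gamma_i$ of $\Delta_i$, and suppose that each of $\gamma_i$ and $\gamma$ is adjacent to a band of $B$. Then $h_{B'}(z)=z$ for every column $B'\neq B$ of the same color as $B$. This follows from (C2) and (F2).

### Marked gaps

From now until the end of this section, $D$ is positive.

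Choose a *base gap* on each Seifert circle, and call its midpoint the *base point*. Starting from the base point, the bands at that circle are linearly ordered. We require that each column receive the same linear order from its two circles.

This can be arranged because the columns form a tree. Choose one base gap arbitrarily and work outward. At each new circle, put the base gap between the last and the first band of the column by which that circle was reached, using (C1). From now on the bands of a column are numbered $e_1,\dots,e_k$ in this linear order.

Say that a column $B$ is *covered* at one of its circles $o$ if some other column of the same color has, on $o$, both a band before $e_1$ and a band after $e_k$. Call a gap *unmarked* if it is

- a base gap, or
- the gap of a circle $o$ that immediately follows the first band of a column covered at $o$.

All other gaps are *marked*. Let $M$ be their number.

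**Lemma 1.** $M\ge 4g+t$.

*Proof.* There are $2(s-1)$ pairs consisting of a column and one of its circles. There are $s+t$ pairs consisting of a circle and a side of it that has adjacent crossings. On each such side, the column containing the first band on that side is not covered. So at most
$$2(s-1)-(s+t)=s-2-t$$
of the pairs (column, circle) are covered. Therefore
$$M\ge 2c-s-(s-2-t)=2(c-s)+2+t=4g+t. \qquad\square$$

Call an index $i$ marked if $\gamma_i$ covers a marked gap, and write $i^+$ for the next marked index. For marked $i$, let $w_i$ be the lift of the base point that lies on $\Delta_i$. Since $\gamma_i$ is not a base gap, $w_i\in Z$ and
$$p_i<w_i<p_{i+1}.$$
In particular,
$$p_j<w_{i^+}\quad\text{for all } j\le i^+. \tag{4}$$

The next lemma is the heart of the proof. It says that each of the two factors in (2) advances the points $w_i$ by at most one place.

**Lemma 2.** *For each marked $i$ and each color $\varepsilon$, we have $h_\varepsilon(w_i)\le w_{i^+}$.*

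*Proof.* If $x_{i+1}$ does not have color $\varepsilon$, then (F1) and (4) give
$$h_\varepsilon(w_i)<h_\varepsilon(p_{i+1})=p_{i+1}<w_{i^+}.$$

So suppose that $x_{i+1}$ is the band $e_a$ of a column $B=\{e_1,\dots,e_k\}$ of color $\varepsilon$. Let $o$ and $o'$ be the circles under $\Delta_i$ and $\Delta_{i+1}$. Write $h_\varepsilon=h'h_B$, where $h'$ is the product over the other columns of color $\varepsilon$. Put $z=h_B(w_i)$. We must show that $h'(z)\le w_{i^+}$.

If $a=1$, the chord from $\gamma_i$ to $w_i$ has all the bands of $B$ on one side, so $z=w_i$ by (F2). Since $h'$ fixes $p_{i+1}$ by (F1), we get $h'(z)<p_{i+1}<w_{i^+}$.

Now let $a\ge2$. The chord from $\gamma_i$ to $w_i$ starts between $e_{a-1}$ and $e_a$, and ends between $e_k$ and $e_1$. By (1), its image under $h_B$ runs along $e_a$ to the disk of $o'$, returns along $e_1$ to the disk of $o$, and ends at the base point. Thus

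> $z$ is the base point of the disk reached from $\Delta_{i+1}$ through its band $e_1$.

That band is not $x_{i+1}$, because $a\ne1$. It may or may not be $x_{i+2}$.

*Case 1: the band $e_1$ of $\Delta_{i+1}$ is not $x_{i+2}$.* Let $u$ be the midpoint of the gap of $\Delta_{i+1}$ that immediately precedes $e_1$. By the assumption of this case, that gap is not $\gamma_{i+1}$. By (O),
$$z<u<p_{i+2}.$$
The gap $\gamma_{i+1}$ is adjacent to $e_a$, and the gap of $u$ is adjacent to $e_1$. So $h'(u)=u$ by (F3), and $h'(z)<u$. It remains to see that $u\le w_{i^+}$.

If $\gamma_{i+1}$ is a base gap, then $i^+\ge i+2$, and $u<p_{i+2}<w_{i^+}$ by (4).

Otherwise $\gamma_{i+1}$ is marked, because the band it follows is not the first of its column. So $i^+=i+1$. Going around $\Delta_{i+1}$ from $\gamma_{i+1}$, one meets the base gap before the band $e_1$, and hence no later than the gap of $u$. By (O), $u\le w_{i+1}$.

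*Case 2: the band $e_1$ of $\Delta_{i+1}$ is $x_{i+2}$.* Then $a=k$, and $\gamma_{i+1}$ is the only gap of $o'$ between $e_k$ and $e_1$. So it is the base gap, and $i+1$ is unmarked. The disk $\Delta_{i+2}$ lies over $o$, the point $z$ is its base point, and $\gamma_{i+2}$ is the gap following $e_1$. This is not the base gap, since $k\ge2$.

Suppose first that $B$ is not covered at $o$. Then $i^+=i+2$ and $z=w_{i^+}$. By (C2), every other column of color $\varepsilon$ at $o$ lies in one of three positions:

- between some $e_j$ and $e_{j+1}$ with $j<k$;
- entirely before $e_1$;
- entirely after $e_k$.

In each position it lies on one side of the chord from $\gamma_{i+2}$ to $z$. By (F2), $h'(z)=z=w_{i^+}$.

Suppose finally that $B$ is covered at $o$. Then $i+2$ is unmarked too, so $i^+\ge i+3$. Let $u$ be the midpoint of the gap of $\Delta_{i+2}$ that immediately follows $e_k$. Going around $\Delta_{i+2}$ from $\gamma_{i+2}$, one meets this gap before the base gap, since the covering column has a band after $e_k$. So $z<u<p_{i+3}$ by (O). By (F3), $h'(u)=u$. Hence $h'(z)<u<p_{i+3}<w_{i^+}$ by (4). $\square$

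*Proof of Theorem.* The monodromy is a product of right-handed Dehn twists, so $\omega(K)\ge0$ by (3).

Fix a marked index $i$. Each period of $\ell$ contains $M$ marked gaps, so advancing $w_i$ by $2M$ places gives $T^2(w_i)$. The maps $h_0$ and $h_1$ preserve order. Applying Lemma 2 a total of $2M$ times therefore gives
$$(h_1h_0)^M(w_i)\le T^2(w_i).$$
By (2), (3) and Lemma 1,
$$\omega(K)=\omega(h_1h_0)\le \frac2M\le\frac{2}{4g+t}. \qquad\square$$

## 3. Proofs of the corollaries

*Proof of Corollary 1.* If $t(D)=0$, all the columns lie in one region. Then $S(D)$ is a boundary connected sum of fibers of $(2,k)$ torus links, and $K$ is a torus knot or composite. As $K$ is hyperbolic, $t(D)\ge1$.

By Thurston [27], the monodromy is freely isotopic to a pseudo-Anosov map. It is right-veering, so $\omega(K)>0$ by [13], Proposition 3.1. Write $\omega(K)=d/m$, where $m$ is the number of prongs at the boundary and $d\ge1$ is an integer.

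The suspension of the invariant lamination is an essential lamination of the knot exterior. Its degeneracy locus is the class $m\mu+d\lambda$, where $\mu$ is the meridian and $\lambda$ is the Seifert longitude. We use two results of Gabai and Oertel ([10], Theorems 5.3 and 6.1; see also [9]):

- this lamination remains essential in the filling of slope $p/q$ whenever $|qm-pd|\ge2$;
- a closed orientable $3$-manifold containing an essential lamination has universal cover $\mathbb R^3$.

Let $r=p/q<2g-1+t(D)/2$, with $q\ge1$. The Theorem gives
$$m/d\ge 2g+t(D)/2>r+1.$$
So the integer $qm-pd=qd\,(m/d-r)$ is greater than $1$, and both results apply. $\square$

*Proof of Corollary 2.* A non-trivial knot is a torus knot, a satellite knot or a hyperbolic knot [27]. The conjecture holds for the first two kinds by [22] and [25]. So it suffices to show that a hyperbolic knot $K$ in either of our classes has no reducible surgery.

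(A) Suppose that $S^3_r(K)$ is reducible. Since $K$ is not a cable, $|r|\le2g-1$ by the theorem of Matignon and Sayari [19]. By Corollary 1, $S^3_r(K)$ is covered by $\mathbb R^3$. It is therefore irreducible, which is a contradiction.

(B) Take a reduced homogeneous diagram of $K$. If all its crossings have the same sign, apply (A) to $K$ or to its mirror image.

Otherwise, choose a positive column $B$ and an index $i$ with $x_i\in B$. The monodromy has the form $\varphi=Xh_BY$, where $X$ and $Y$ are products of monodromies of other columns. By (F1), $X$ and $Y$ fix $p_i$. As $h_B$ is right-veering,
$$\varphi(p_i)=Xh_B(p_i)\ge X(p_i)=p_i,$$
so $\omega(K)\ge0$ by (3). The same argument with a negative column gives $\omega(K)\le0$. Hence $\omega(K)=0$.

Roberts ([23], Theorem 4.7) proved that, for a pseudo-Anosov monodromy with $\omega=0$ and any $r\in\mathbb Q$, the knot exterior has a taut foliation meeting the boundary in parallel curves of slope $r$. This extends to a taut foliation of $S^3_r(K)$. That manifold is therefore irreducible or $S^1\times S^2$, and the second possibility is excluded by Gabai's Property R theorem [8]. $\square$

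*Proof of Corollary 3.* The closed braid diagram $D$ is reduced and positive, and $K$ is fibered [26]. Here $s(D)=n$, $t(D)=n-2$ and $2g-1=c-n$. Hence
$$4g+t(D)=2c-n,\qquad 2g-1+t(D)/2=c-n/2-1 .$$
The first assertion is now the Theorem. The second follows from Corollary 1, because a closed manifold covered by $\mathbb R^3$ has infinite fundamental group. $\square$
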